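# Exact effective Lagrangian for matter and gauge fields localized on domain walls

Claude

*Autonomous unpublished manuscript*

## Abstract

We study five-dimensional models in which a field-dependent gauge coupling localizes non-Abelian gauge fields on BPS domain walls, together with charged moduli. For the generalized three-flavor model, the nonlinear two-derivative Lagrangian has been known only to first order in the ratio $c_1/c_2$ of the Fayet-Iliopoulos parameters. We obtain it in closed form for every value of this ratio. The result holds in a larger family of models, whose moduli include fundamental matter or, more generally, any representation of any compact group. Throughout this family the position-dependent gauge coupling is positive on the whole moduli space, even when the $U(1)$ coupling responsible for its profile is finite. Finally, we integrate out the massive modes of the wall and find the four-derivative interactions of the moduli. At vanishing four-dimensional gauge coupling they differ from the symmetrized-trace Dirac-Born-Infeld action.

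## 1. Introduction

Domain walls trap scalars and fermions easily [1], but massless gauge fields require a confining bulk [2]. Ohta and Sakai [3] imitated confinement classically, by a gauge kinetic term whose coefficient vanishes away from the wall. Arai, Blaschke, Eto and Sakai [4,5] combined this mechanism with walls carrying non-Abelian moduli. Their two models are the subject of Blaschke's thesis [6].

In the first, the chiral model, the two-derivative effective Lagrangian is known exactly, but the gauge kinetic term can be negative. The second, the generalized three-flavor model, cures this instability. Its full Lagrangian, however, was found only to first order in $c_1/c_2$, and positivity was shown only at infinite gauge couplings. In both models all charged moduli are adjoint. Fundamental matter and higher-derivative corrections are listed in [6] as open problems.

Later work turned to other models. A closed two-derivative Lagrangian was derived for $SU(N)$ walls whose moduli form one Hermitian matrix [7]. Additional scalars, including a fundamental Higgs field, were localized on a given wall background by non-minimal kinetic terms or by potentials [8,9].

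Beyond two derivatives, a single Abelian wall was matched to the Dirac-Born-Infeld (DBI) action [10]. For non-Abelian walls, a Skyrme term was obtained from the bulk Yang-Mills term in [11], where the back-reaction of the moving moduli on the wall was left open.

### 1.1 Purpose of this paper

We embed the generalized three-flavor model in a larger family and establish three results, which to our knowledge are new.

1. The gauge kinetic term is positive for all moduli, including arbitrarily large values of the fundamental fields, and for any $U(1)_2$ coupling $e$. See Eq. (11).
2. At $e=\infty$, the two-derivative Lagrangian has the closed Kähler potential (17), exact in $c_1/c_2$ and in all fields. For the model of [5,6] it takes the elementary form (28)–(29).
3. At $e=\infty$, the four-derivative interactions of the moduli are given by Eq. (35). We evaluate them for coincident walls in Eq. (37).

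We work classically. As in [4–6], the localized gauge field is restricted to its massless mode. Exchange of its massive modes, which costs a factor of the four-dimensional coupling $g_4^2$, is not included.

Section 2 introduces the models and proves positivity. The two-derivative Lagrangian is derived in Sec. 3 and the four-derivative terms in Sec. 4. We conclude in Sec. 5.

## 2. Localization of matter and gauge fields

### 2.1 Lagrangian and domain wall solutions

The walls are built from a $U(N)_c\times U(1)_2$ gauge theory with gauge fields $W_M,A_M$ and scalars $\Sigma,\sigma$. The group to be localized is $SU(N)_V\times\tilde G$. Here $\tilde G$ is any compact group, acting on $n\ge0$ additional flavors $H_Q$ in a unitary representation $R$. The matter content is given in Tab. 1.

| | $SU(N)_c$ | $U(1)_1$ | $U(1)_2$ | $SU(N)_V$ | $\tilde G$ | mass |
|---|---|---|---|---|---|---|
| $H_1$ | □ | 1 | 0 | □ | **1** | $m$ |
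| $H_Q$ | □ | 1 | $-q_r$ | **1** | $R$ | $m(1-q_r)$ |
| $H_2$ | □ | 1 | $-1$ | □ | **1** | 0 |
| $H_3$ | **1** | 0 | 1 | **1** | **1** | 0 |

*Table 1: Quantum numbers. The numbers $0<q_r<1$, $r=1,\dots,n$, are rational and constant on each irreducible part of $R$.*

Flavors of intermediate mass are known to produce localized moduli [12]. The essential choice here is that their charges are tied to their masses.

We write $H=(H_1,H_Q,H_2)$ and $q=\mathrm{diag}(\mathbf 0_N,q_1,\dots,q_n,\mathbf 1_N)$. For $m,c_1,c_2,\lambda>0$, the Lagrangian is

$$
\begin{aligned}
\mathcal L={}&\mathrm{Tr}|D_MH|^2+|D_MH_3|^2-\frac{1}{4e^2}F_{MN}F^{MN}+\frac{1}{2e^2}(\partial_M\sigma)^2-\lambda\sigma\,\mathrm{Tr}\,G_{MN}G^{MN}\\
&-\mathrm{Tr}|\Sigma H-H\mathcal M|^2-\sigma^2|H_3|^2-\frac{e^2}{2}\Delta^2 ,
\end{aligned}\tag{1}
$$

where

$$
\mathcal M=m-(m-\sigma)q,\qquad \Delta=c_2+\mathrm{Tr}(HqH^\dagger)-|H_3|^2,\qquad HH^\dagger=c_1\mathbf 1_N .\tag{2}
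$$

The covariant derivatives are

$$
D_MH=\partial_MH+iW_MH-iA_MHq-iH\,\mathrm{diag}(V_M,\tilde V_M,V_M),\qquad D_MH_3=(\partial_M+iA_M)H_3 .\tag{3}
$$

The field strengths of $A_M$ and of $(V_M,\tilde V_M)$ are $F_{MN}$ and $G_{MN}$. For $n=0$ we recover the generalized three-flavor model.

The last relation in (2) means that the $U(N)_c$ coupling $g$ is infinite. This is needed to localize $SU(N)_V$. Color and flavor are locked in the bulk, so the massless mode has $W_\mu=V_\mu$ there, and at finite $g$ its norm would contain $\int dy/g^2=\infty$. The coupling $e\in(0,\infty]$ is arbitrary.

We consider walls connecting the vacuum $H=\sqrt{c_1}(0,0,\mathbf 1_N)$ at $y=-\infty$ to $H=\sqrt{c_1}(\mathbf 1_N,0,0)$ at $y=\infty$, up to gauge transformations. In both vacua $\sigma=\Delta=0$. For fields depending only on $y$, with vanishing four-dimensional vector components, the energy density is

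$$
\begin{aligned}
\mathcal E={}&\mathrm{Tr}|D_yH+\Sigma H-H\mathcal M|^2+|D_yH_3+\sigma H_3|^2+\frac{(\partial_y\sigma-e^2\Delta)^2}{2e^2}\\
&+\partial_y\bigl[\sigma\Delta-m\,\mathrm{Tr}(HqH^\dagger)\bigr].
\end{aligned}\tag{4}
$$

BPS walls annihilate the three squares and have tension $Nmc_1$.

We use the moduli matrix method [13] in the gauge $V_y=\tilde V_y=0$, $H_3>0$. The second square vanishes when

$$
H_3=\sqrt{c_2}\,e^{-\eta/2},\qquad \sigma=\tfrac12\partial_y\eta,\qquad A_y=0 .\tag{5}
$$

Let us introduce the variable

$$
u=2my-\eta ,\tag{6}
$$

which was used in [6] to set up the expansion in $c_1/c_2$. Our choice of charges gives $\mathcal M=m-\frac12q\,\partial_yu$. With $\Sigma+iW_y-m=S^{-1}\partial_yS$, the first square therefore vanishes when

$$
H=\sqrt{c_1}\,S^{-1}h,\qquad h=H_0\,e^{-qu/2},\qquad SS^\dagger=hh^\dagger,\qquad H_0=(\mathbf 1_N,\,Q,\,Z).\tag{7}
$$

The boundary conditions require the first and last blocks of the constant matrix $H_0$ to be invertible, and we have absorbed the first into $S$.

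The moduli are an adjoint field $Z\in GL(N,\mathbb C)$ and an $N\times n$ matrix $Q$, which is a fundamental of $SU(N)_V$ in the representation $R$ of $\tilde G$. For $N=1$ we thus obtain any compact gauge group with scalars in any representation. We denote the entries of $Z$ and $Q$ collectively by $\zeta^a$.

Everything below is expressed through two functions,

$$
k(u,\zeta)=c_1\ln\det(hh^\dagger)=c_1\ln\sum_I|\tau_I|^2e^{-q_Iu},\qquad X=1-\frac{k'}{c_2}.\tag{8}
$$

A prime always means $\partial/\partial u$. The sum is the Cauchy-Binet expansion: $\tau_I$ is the minor of $H_0$ on a set $I$ of $N$ columns, and $q_I$ is the sum of the corresponding entries of $q$.

The quantities $-k'/c_1$ and $k''/c_1$ are the mean and variance of $q_I$ with the weights in (8). Both extreme values $q_I=0,N$ occur with nonzero weight. Hence $k''>0$, and $X$ decreases from $1+\kappa$ to $1$, where we abbreviate

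$$
\varepsilon=c_1/c_2,\qquad \kappa=N\varepsilon,\qquad L=\ln(1+\kappa).\tag{9}
$$

Since $\mathrm{Tr}(HqH^\dagger)=-k'$, the third square in (4) gives the master equation

$$
\frac{1}{2e^2}\partial_y^2\eta=c_2\bigl[X(2my-\eta,\zeta)-e^{-\eta}\bigr].\tag{10}
$$

### 2.2 Positivity of the position-dependent gauge coupling

We claim that for all $\zeta$ and all $e\in(0,\infty]$, Eq. (10) has exactly one bounded solution, and that this solution satisfies

$$
0<\sigma(y)<m,\qquad \frac1{g_4^2}\equiv2\lambda\int_{-\infty}^\infty dy\,\sigma=\lambda\ln\Bigl(1+N\frac{c_1}{c_2}\Bigr).\tag{11}
$$

For $e=\infty$ the solution is explicit in parametric form:

$$
\eta=-\ln X(u),\qquad 2my=u-\ln X(u),\qquad 2m\frac{dy}{du}=\frac{k''+c_2X}{c_2X},\qquad \sigma=\frac{mk''}{k''+c_2X}.\tag{12}
$$

The map $u\mapsto y$ is an increasing bijection of the real line, and (11) follows.

For finite $e$ we use the maximum principle. (For the master equation of a single $U(1)$, existence and uniqueness were proved in [14].) Suppose that $f$ is bounded and

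$$
-\partial_y^2f+\mathcal P(y)f\ge0,\qquad \mathcal P\ge \mathcal P_0>0.
$$

For $\delta>0$, the function $f+\delta\cosh(\sqrt{\mathcal P_0}\,y)$ obeys the same inequality and tends to $+\infty$ at both ends. The inequality excludes a negative minimum, so letting $\delta\to0$ gives $f\ge0$. If the inequality is strict, it also excludes a zero minimum, and $f>0$.

The right-hand side of (10) is positive at $\eta=0$ and negative at $\eta=-L$. These constants are therefore a supersolution and a subsolution, and a solution lying between them exists on every finite interval. Its second derivative is uniformly bounded, so the Arzelà-Ascoli theorem gives a solution on the whole line with $-L\le\eta\le0$.

The $\eta$-derivative of the right-hand side is $k''+c_2e^{-\eta}$, which has a positive lower bound for bounded $\eta$. Applying the maximum principle to the difference of two bounded solutions, with either sign, proves uniqueness.

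Since $\eta$ and $\partial_y^2\eta$ are bounded, so is $\sigma$. Differentiating (10), we find

$$
\mathcal O\sigma=mk''>0,\qquad \mathcal O(m-\sigma)=mc_2e^{-\eta}>0,\qquad \mathcal O\equiv-\frac{\partial_y^2}{2e^2}+k''+c_2e^{-\eta}.\tag{13}
$$

Thus $0<\sigma<m$. In particular, $\eta$ is monotonic and has limits at both ends. The right-hand side of (10) then has limits too, and they must vanish because $\sigma$ is bounded. This gives $\eta(-\infty)=-L$ and $\eta(\infty)=0$, completing the proof of (11).

## 3. Effective Lagrangian

We first state the main result. Let $\ell$ be a common denominator of the $q_r$, with $\ell=1$ if $n=0$. Define two monic polynomials of degree $\ell N$,

$$
P(t)=\det\Bigl(t^\ell\mathbf 1_N+Q\,\mathrm{diag}\bigl(t^{\ell(1-q_r)}\bigr)Q^\dagger+ZZ^\dagger\Bigr)=\prod_{i=1}^{\ell N}(t+e^{\alpha_i}),\tag{14}
$$

$$
\tilde P(t)=(1+\kappa)P(t)-\frac{\varepsilon}{\ell}\,t\frac{dP}{dt}=\prod_{j=1}^{\ell N}(t+e^{\beta_j}).\tag{15}
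$$

Both have non-negative coefficients and a positive constant term. They have no zeros on $t\ge0$, so we may take $|\mathrm{Im}\,\alpha_i|,|\mathrm{Im}\,\beta_j|<\pi$.

At $e=\infty$ and for arbitrary $c_1/c_2$, the effective Lagrangian is

$$
\mathcal L_{\rm eff}=K_{a\bar b}\,\mathcal D_\mu\zeta^a\mathcal D^\mu\bar\zeta^b-\frac1{2g_4^2}\mathrm{Tr}\,G_{\mu\nu}G^{\mu\nu},\tag{16}
$$

$$
\boxed{\;K=\frac{\ell}{4m}\Bigl[(c_1+c_2)\sum_i\alpha_i^2-c_2\sum_j\beta_j^2\Bigr]+\frac{c_1}{2m}\sum_{i,j}\Bigl[D(\beta_j-\alpha_i)+\frac{(\alpha_i-\alpha_j)^2}{4}\Bigr]\;}\tag{17}
$$

where

$$
D(s)=\int_0^s\frac{x\,dx}{e^x-1}.
$$

This function equals $\mathrm{Li}_2(1-e^{-s})$ for real $s$ and is analytic for $|\mathrm{Im}\,s|<2\pi$. Subscripts $a,\bar b$ denote derivatives with respect to $\zeta^a,\bar\zeta^b$. The covariant derivatives are

$$
\mathcal D_\mu Z=\partial_\mu Z+i[V_\mu,Z],\qquad \mathcal D_\mu Q=\partial_\mu Q+iV_\mu Q-iQ\tilde V_\mu .
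$$

### 3.1 Preliminaries

Following the moduli approximation [15], we let $\zeta$, $V_\mu$ and $\tilde V_\mu$ depend on $x^\mu$. For now $e$ is arbitrary. The Yang-Mills term in (16) follows from (11).

Let $\Pi=1-h^\dagger(hh^\dagger)^{-1}h$. Because $HH^\dagger$ is constant, the matrix $D_\mu H\,H^\dagger$ is anti-Hermitian, and the equation of motion of $W_\mu$ sets it to zero. Since $h\Pi=0$, what remains is

$$
D_\mu H=\sqrt{c_1}\,S^{-1}\bigl(\mathcal D_\mu H_0-B_\mu H_0q\bigr)e^{-qu/2}\,\Pi,\qquad D_\mu H_3=B_\mu H_3,\tag{18}
$$

with $B_\mu=-\frac12\partial_\mu\eta+iA_\mu$.

The expression $c_1\mathrm{Tr}[(hh^\dagger)^{-1}\delta h\,\Pi\,\delta h^\dagger]$ is the mixed second variation of $c_1\ln\det hh^\dagger$. We apply this to $h=H_0e^{-q\omega}$ with complex $\omega$, where $u=\omega+\bar\omega$ and $\delta\omega=B_\mu$. The two-derivative terms of (1) become

$$
k_{a\bar b}\mathcal D_\mu\zeta^a\mathcal D^\mu\bar\zeta^b+\xi_\mu\bar B^\mu+\bar\xi_\mu B^\mu+(k''+c_2e^{-\eta})B_\mu\bar B^\mu+\frac{\partial_yB_\mu\,\partial_y\bar B^\mu}{2e^2}.\tag{19}
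$$

Here $\xi_\mu=k'_a\mathcal D_\mu\zeta^a$, and the moduli derivatives of $k$ are taken at fixed $u$. The last term collects the contributions of $F_{\mu y}$ and $\partial_\mu\sigma$.

The integral of (19) is stationary when $\mathcal OB_\mu=-\xi_\mu$. The imaginary part of this equation is the equation of motion of $A_\mu$. Its real part is the $x^\mu$-derivative of (10), and so holds automatically. For every $e$, the matter Lagrangian is therefore

$$
\mathcal L^{(2)}_{\rm eff}=\int_{-\infty}^\infty dy\,\Bigl[k_{a\bar b}\mathcal D_\mu\zeta^a\mathcal D^\mu\bar\zeta^b-\bar\xi_\mu\,\mathcal O^{-1}\xi^\mu\Bigr].\tag{20}
$$

Up to exponentially small terms, $k$ vanishes as $u\to\infty$ and equals $c_1(\ln\det ZZ^\dagger-Nu)$ as $u\to-\infty$. Thus $k_{a\bar b}$ and $k'_a$ decay exponentially, and all moduli are normalizable. The resulting metric is positive, since (19) comes from a sum of squares which vanishes only for $B=\delta\zeta=0$.

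### 3.2 General case I: method

At $e=\infty$, the operator $\mathcal O$ is multiplication by $k''+c_2X$. By (12), the same factor is the numerator of the Jacobian $dy/du$. Changing variables in (20) cancels it and removes all reference to the implicit function $\eta(y)$:

$$
K_{a\bar b}=\frac1{2m}\int_{-\infty}^\infty du\,\Bigl[k_{a\bar b}+\frac{k''k_{a\bar b}-k'_ak'_{\bar b}}{c_2X}\Bigr].\tag{21}
$$

To see that this metric has a Kähler potential, we use $c_2X=c_2-k'$ to compute

$$
\partial_a\partial_{\bar b}\bigl(-c_2X\ln X\bigr)=(1+\ln X)k'_{a\bar b}-\frac{k'_ak'_{\bar b}}{c_2X}
=\bigl[(1+\ln X)k_{a\bar b}\bigr]'+\frac{k''k_{a\bar b}-k'_ak'_{\bar b}}{c_2X}.
$$

The total derivative integrates to zero, so

$$
K=\frac1{2m}\int du\,\bigl[k-c_2X\ln X\bigr].\tag{22}
$$

We cut the integral off at large negative $u$. Its divergent part is a constant plus a multiple of $\ln\det ZZ^\dagger$, and can be removed by a Kähler transformation.

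The first term of (22) is the known Kähler potential of walls without the $U(1)_2$ sector [16]. The second contains all orders in $c_1/c_2$. Terms of the form $X\ln X$ are familiar from toric Kähler quotients [17].

### 3.3 General case II: calculations

Put $v=u/\ell$, $t=e^v$ and $z_\alpha=1/(1+e^{v-\alpha})$. From (8), (14) and (15) we have

$$
k=c_1\sum_i\ln(1+e^{\alpha_i-v}),\qquad X=1+\frac\varepsilon\ell\sum_iz_{\alpha_i}=\frac{\tilde P}{P}=\frac{\prod_j(1+e^{\beta_j-v})}{\prod_i(1+e^{\alpha_i-v})}.\tag{23}
$$

Non-real roots come in conjugate pairs. Setting $t=0$ therefore gives $\sum\alpha_i=\ln\det ZZ^\dagger$ and $\sum\beta_j-\sum\alpha_i=L$.

We need two integrals. Up to terms vanishing as $\Lambda\to\infty$, they are

$$
\int_{-\Lambda}^\infty dv\,\ln(1+e^{\alpha-v})=\frac12(\Lambda+\alpha)^2+\frac{\pi^2}6,\tag{24}
$$

$$
T(\alpha,\beta)\equiv\int_{-\Lambda}^\infty dv\,z_\alpha\ln(1+e^{\beta-v})=\frac12(\Lambda+\alpha)^2+(\beta-\alpha)(\Lambda+\alpha)-D(\beta-\alpha).\tag{25}
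$$

The first is standard. The second holds at $\beta=\alpha$, where the integrand is a total derivative. For other $\beta$, the identity $z_\alpha z_\beta=(e^\beta z_\alpha-e^\alpha z_\beta)/(e^\beta-e^\alpha)$ gives

$$
\partial_\beta T=\int_{-\Lambda}^\infty dv\,z_\alpha z_\beta=\Lambda+\alpha-\frac{\beta-\alpha}{e^{\beta-\alpha}-1},
$$

which integrates to (25). Both formulas extend analytically to $|\mathrm{Im}\,\alpha|,|\mathrm{Im}\,\beta|<\pi$.

Using also $D(s)+D(-s)=-s^2/2$, we obtain

$$
\int dv\,\ln X=\Lambda L+\frac12\sum_j\beta_j^2-\frac12\sum_i\alpha_i^2,\tag{26}
$$

$$
\begin{aligned}
\int dv\sum_iz_{\alpha_i}\ln X&=\sum_{i,j}\bigl[T(\alpha_i,\beta_j)-T(\alpha_i,\alpha_j)\bigr]\\
&=L\sum_i(\Lambda+\alpha_i)-\sum_{i,j}\Bigl[D(\beta_j-\alpha_i)+\frac{(\alpha_i-\alpha_j)^2}4\Bigr].
\end{aligned}\tag{27}
$$

By (23), Eq. (22) reads

$$
K=\frac{\ell}{2m}\int dv\,\Bigl[k-c_2\ln X-\frac{c_1}{\ell}\sum_iz_{\alpha_i}\ln X\Bigr].
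$$

We insert (24), (26) and (27), and drop constants and multiples of $\sum\alpha_i$. The result is (17).

### 3.4 The generalized three-flavor model

For $n=0$ the Lagrangian itself is elementary. As in [6], write $Z=e^\phi U^\dagger$ with $\phi$ Hermitian and $U$ unitary. Then $\alpha_i=2\phi_i$, where $\phi_i$ are the eigenvalues of $\phi$.

We also put $\beta_j=2\rho_j$. By the matrix determinant lemma, the $e^{2\rho_j}$ are the eigenvalues of the positive matrix $e^{\phi_i+\phi_j}(\delta_{ij}+\varepsilon)$, so the $\rho_j$ are real.

Let $\Theta_\mu=e^{-\phi/2}(\mathcal D_\mu Z)\,U\,e^{-\phi/2}$, with components taken in an eigenbasis of $\phi$. We claim that

$$
\mathcal L^{(2)}_{\rm eff}=\frac{c_1}2\sum_{i\ne j}\frac{Y_i-Y_j}{\sinh(\phi_i-\phi_j)}\,\Theta_{\mu\,ij}\overline{\Theta^\mu_{ij}}+\frac{c_1}2\sum_{i,j}\frac{\partial Y_i}{\partial\phi_j}\,\Theta_{\mu\,ii}\overline{\Theta^\mu_{jj}},\tag{28}
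$$

where, at $e=\infty$,

$$
2mY_i=2\phi_i-\frac L2+\sum_{j=1}^N\Bigl[(\phi_i-\phi_j)\coth(\phi_i-\phi_j)-(\phi_i-\rho_j)\coth(\phi_i-\rho_j)\Bigr].\tag{29}
$$

Coinciding arguments are understood as limits.

To prove this, write $z_i=z_{\alpha_i}$ and $w_i=z_i(1-z_i)$. The $c_1z_i$ are the eigenvalues of $H_2H_2^\dagger$, and we define the center of the $i$-th wall by $Y_i=-\int dy\,y\,\partial_yz_i$. Differentiating $k=c_1\ln\det(1+e^{-u}ZZ^\dagger)$ gives

$$
k_{a\bar b}\mathcal D_\mu\zeta^a\mathcal D^\mu\bar\zeta^b=c_1\sum_{i\neq j}\frac{z_i-z_j}{2\sinh(\phi_i-\phi_j)}|\Theta_{ij}|^2+c_1\sum_iw_i|\Theta_{ii}|^2,\qquad \xi_\mu=-c_1\sum_iw_i\Theta_{\mu\,ii}.
$$

Since $\int dy\,(z_i-z_j)=Y_i-Y_j$, the off-diagonal part of (20) is the first sum in (28).

Next, differentiating (10) gives $\mathcal O\,\partial\eta/\partial\alpha_j=-c_1w_j$. Hence

$$
\frac{\partial Y_i}{\partial\alpha_j}=\int dy\,\bigl(\delta_{ij}w_i-c_1w_i\,\mathcal O^{-1}w_j\bigr),
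$$

and the diagonal part of (20) is the second sum. This proves (28) for every $e$.

At $e=\infty$, Eq. (12) gives

$$
2mY_i=\int du\,w_i\,(u-\ln X)=\alpha_i-\int du\,w_i\ln X.
$$

By (23), the last integral is a signed sum of terms $\partial_\alpha T=\frac s2+\frac s2\coth\frac s2$, with $s=\beta_j-\alpha_i$ or $s=\alpha_j-\alpha_i$. Summing them yields (29).

Let us compare with [6]. As $\varepsilon\to0$ we have $\rho_j\to\phi_j$ and $mY_i\to\phi_i$, and (28) becomes the Lagrangian of the chiral model. Setting $X=1$ in (21) produces the single- and double-trace corrections found there at first order.

For coincident walls all $z_i$ equal one function $z$, and we write $w=z(1-z)$. The Jacobian in (12) becomes

$$
p(z)\equiv2m\frac{dy}{du}=1+\frac{\kappa z(1-z)}{1+\kappa z}=2+\frac1\kappa-z-\frac{1+1/\kappa}{1+\kappa z}.\tag{30}
$$

The coefficient of the adjoint kinetic term is then

$$
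f_\pi^2=c_1\int dy\,w=\frac{c_1}{2m}\int_0^1p\,dz=\frac{c_1}{2m}\Bigl[\frac32+\frac1\kappa-\frac{1+\kappa}{\kappa^2}\ln(1+\kappa)\Bigr],\tag{31}
$$

in agreement with the special case solved in [5,6].

Equation (28) also quantifies the geometric Higgs mechanism. For $U=\mathbf 1_N$ and diagonal $\phi$, the off-diagonal gauge bosons of the effective theory have masses

$$
M_{ij}^2=g_4^2\,c_1\,(Y_i-Y_j)\tanh\frac{\phi_i-\phi_j}{2}.
$$

It is stated in [5,6] that the lowest-order effective theory does not depend on the gauge couplings. The form (28) is indeed independent of $e$, but its coefficients are not. To see this, note that (13) and $e^{-\eta}\ge1$ imply

$$
\Bigl(-\frac{\partial_y^2}{2e^2}+c_2\Bigr)\sigma\le(m-\sigma)k''=\tfrac12\partial_yk' .
$$

The right-hand side is positive and has integral $Nc_1/2$. The Green's function of the operator on the left is positive and at most $e/\sqrt{2c_2}$. Therefore $\sigma\le eNc_1/\sqrt{8c_2}$. It follows that

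$$
f_\pi^2=\frac{c_1}2\int_0^1\frac{dz}{m-\sigma}\;\longrightarrow\;\frac{c_1}{2m}\qquad(e\to0),
$$

which is strictly smaller than (31).

### 3.5 Fundamental matter

At the symmetric point $Z=\mathbf 1_N$, $Q=0$, the $r$-th column of $Q$ enters $k$ as $c_1z^{q_r}(1-z)^{1-q_r}|Q_r|^2$. At $e=\infty$, the coefficient of $|\mathcal D_\mu Q_r|^2$ is thus

$$
\frac{c_1}{2m}\int_0^1dz\,z^{q_r-1}(1-z)^{-q_r}p(z)=\frac{\pi c_1}{2m\sin\pi q_r}\Bigl[2-q_r-\frac{(1+\kappa)^{1-q_r}-1}{\kappa}\Bigr].\tag{32}
$$

All two-derivative interactions of $Q$ with itself and with $Z$ are contained in (17). The simplest case is $N=1$, $q_r=\frac12$. For any group $\tilde G$ and any representation $R$, one then needs only the roots of two quadratics,

$$
P=t^2+|Q|^2t+|Z|^2,\qquad \tilde P=t^2+\bigl(1+\tfrac\varepsilon2\bigr)|Q|^2t+(1+\varepsilon)|Z|^2 .
$$

## 4. Four-derivative interactions

We now go beyond the moduli approximation. In this section $e=\infty$ and $V_M=\tilde V_M=0$, so we compute the self-interactions of the moduli at order $g_4^0$. We eliminate massive modes order by order, as was done for vortices in [18]. For walls, the necessary linear equation can be solved by quadrature.

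### 4.1 General formula

Any configuration with invertible $H_1$ and $H_2$ can be written in the form (7), with $H_3=\sqrt{c_2}\,e^{-\eta/2}$, if $\zeta$ is allowed to depend on both $x^\mu$ and $y$. The constraint $\Delta=0$ fixes $\eta(y,\zeta)$ to be the minimizer in

$$
\mathcal K(y,\zeta)=\min_\eta\bigl[k(2my-\eta,\zeta)+c_2(\eta+e^{-\eta})\bigr].\tag{33}
$$

Differentiating at fixed $y$ gives $\mathcal K_{a\bar b}=k_{a\bar b}-k'_ak'_{\bar b}/(k''+c_2X)$, which is the metric density in (20).

The steps of Sec. 3.1 apply equally to the first two squares in (4). There $\Sigma+iW_y$ takes the role of $iW_\mu$, and the free complex variable $B_y=\sigma-\frac12\partial_y\eta+iA_y$ takes the role of $B_\mu$. Up to a total derivative, the five-dimensional Lagrangian is therefore exactly

$$
\mathcal L=\mathcal K_{a\bar b}(y,\zeta)\bigl(\partial_\mu\zeta^a\partial^\mu\bar\zeta^b-\partial_y\zeta^a\partial_y\bar\zeta^b\bigr).\tag{34}
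$$

We split $\zeta(x,y)=\zeta(x)+\chi(x,y)$. The massive part $\chi$ is orthogonal to the zero modes, $\int dy\,\mathcal K_{a\bar b}\,\bar\chi^b=0$, and is of second order in $\partial_\mu$. After integrating by parts in $x^\mu$, the fourth-order terms are

$$
-\int dy\,\Bigl\{\Bigl[\bar\chi^b\bigl(\mathcal K_{a\bar b}\,\partial^2\zeta^a+\mathcal K_{cd\bar b}\,\partial_\mu\zeta^c\partial^\mu\zeta^d\bigr)+\text{c.c.}\Bigr]+\mathcal K_{a\bar b}\,\partial_y\chi^a\partial_y\bar\chi^b\Bigr\}.
$$

By orthogonality, $\partial^2\zeta^a$ may be replaced by any $y$-independent vector. We choose $-\Gamma^a_{cd}\,\partial_\mu\zeta^c\partial^\mu\zeta^d$, where $\Gamma^a_{cd}=K^{\bar ba}K_{cd\bar b}$ is the connection of (17). The round bracket then has zero integral, so it equals $\partial_yJ_{\bar b}$ with $J_{\bar b}(\pm\infty)=0$.

Integrating by parts in $y$, we see that the stationary point is $\mathcal K_{a\bar b}\partial_y\chi^a=J_{\bar b}$. The remaining integration constant in $\chi$ is fixed by orthogonality. On the whole moduli space we obtain

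$$
\begin{aligned}
\mathcal L^{(4)}_{\rm eff}&=\int_{-\infty}^\infty dy\,\mathcal K^{\bar ba}J_{\bar b}\,\overline{J_{\bar a}},\\
J_{\bar b}(y)&=\partial_\mu\zeta^c\partial^\mu\zeta^d\int_{-\infty}^yd\tilde y\,\bigl(\mathcal K_{cd\bar b}-\mathcal K_{a\bar b}\Gamma^a_{cd}\bigr).
\end{aligned}\tag{35}
$$

Let us check convergence. As $y\to\infty$, $\mathcal K$ is real-analytic in the variables $\zeta^ae^{-q_amy}$ and has a non-degenerate quadratic part. Here $q_a$ is the entry of $q$ for the column containing $\zeta^a$. Hence

$$
\mathcal K^{\bar ba}=O\bigl(e^{(q_a+q_b)my}\bigr),\qquad J_{\bar b}=O\bigl(e^{-(q_b+\min_c q_c)my}\bigr),
$$

and the integrand decays exponentially. Since $J$ is a tensor, the same argument applies at $y\to-\infty$ in the coordinates $(Z^{-1},Z^{-1}Q)$, with $q$ replaced by $1-q$.

### 4.2 Coincident walls

Take $n=0$ and $Z=e^\Phi$, with $\Phi=\Phi_0\mathbf 1_N+\hat\Phi$ and $\hat\Phi$ traceless. We evaluate (35) at $\Phi=0$. By symmetry, the result extends to all coincident walls upon replacing $\partial_\mu\Phi$ by $Z^{-1}\partial_\mu Z$.

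Through cubic order, the traces of powers of $\ln ZZ^\dagger$ equal those of $\Phi+\Phi^\dagger$. The shift of the minimizer in (33) caused by $\hat\Phi$ contributes only at fourth order. Therefore

$$
\mathcal K=\mathcal K^{(0)}+\frac{c_1}2\,w\,\mathrm{Tr}(\hat\Phi+\hat\Phi^\dagger)^2-\frac{c_1}6\,w'\,\mathrm{Tr}(\hat\Phi+\hat\Phi^\dagger)^3+\dots,\tag{36}
$$

where $w'=(2z-1)w$. The coefficients depend only on $2my-\Phi_0-\bar\Phi_0$. With respect to this argument, the first derivative of $\mathcal K^{(0)}$ is $-Nc_1z$ and the second is $Nc_1w/p$. The metric densities of the singlet and the adjoint are thus $Nc_1w/p$ and $c_1w$.

The singlet source in (35) is a total derivative, while the adjoint source needs the connection term. Using $dy=-p\,dz/(2mw)$, we find

$$
J_0=-\frac{c_1w}{2m}\Bigl[\frac Np(\partial\Phi_0)^2+\mathrm{Tr}(\partial\hat\Phi)^2\Bigr],\qquad
\hat J=-\frac{c_1}{2m}\Bigl[2w\,\partial\Phi_0\!\cdot\!\partial\hat\Phi+\mathcal R\,\bigl[(\partial\hat\Phi)^2\bigr]_0\Bigr].
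$$

Here $(\partial\hat\Phi)^2=\partial_\mu\hat\Phi\,\partial^\mu\hat\Phi$, the symbol $[\ \cdot\ ]_0$ denotes the traceless part, and

$$
\mathcal R(z)=\int_z^1(2x-1-\gamma)\,p(x)\,dx,\qquad \gamma=\frac{\int_0^1(2x-1)\,p\,dx}{\int_0^1p\,dx}.
$$

For any $c_1/c_2$, Eq. (35) now reduces to integrals of elementary functions:

$$
\begin{aligned}
\mathcal L^{(4)}_{\rm eff}=\frac{c_1}{8m^3}\int_0^1dz\,\Bigl\{&\frac1N\Bigl|N(\partial\Phi_0)^2+p\,\mathrm{Tr}(\partial\hat\Phi)^2\Bigr|^2\\
&+p\,\mathrm{Tr}\Bigl|2\,\partial\Phi_0\!\cdot\!\partial\hat\Phi+\frac{\mathcal R}{z(1-z)}\bigl[(\partial\hat\Phi)^2\bigr]_0\Bigr|^2\Bigr\}.
\end{aligned}\tag{37}
$$

In the chiral-model limit $\kappa\to0$ we have $p=1$, $\gamma=0$ and $\mathcal R=z(1-z)$. The two terms then combine into a single trace,

$$
\mathcal L^{(4)}_{\rm eff}=\frac{c_1}{8m^3}\mathrm{Tr}\bigl(\partial_\mu\Phi\,\partial^\mu\Phi\,\partial_\nu\Phi^\dagger\partial^\nu\Phi^\dagger\bigr).\tag{38}
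$$

### 4.3 Comparison with D-branes

For $N=1$, Eq. (37) gives $c_1|(\partial\Phi)^2|^2/8m^3$ at any $\kappa$. This is the quartic term of the DBI action

$$
-mc_1\sqrt{-\det\bigl(\eta_{\mu\nu}-\partial_{(\mu}\Phi\,\partial_{\nu)}\bar\Phi/m^2\bigr)},
$$

in accordance with [10].

For $N\ge2$, Tseytlin's symmetrized trace [19] of the same action has the four-derivative term

$$
\frac{c_1}{8m^3}\mathrm{Tr}\Bigl(\frac23\,\partial_\mu\Phi\,\partial^\mu\Phi\,\partial_\nu\Phi^\dagger\partial^\nu\Phi^\dagger+\frac13\,\partial_\mu\Phi\,\partial_\nu\Phi^\dagger\partial^\mu\Phi\,\partial^\nu\Phi^\dagger\Bigr).\tag{39}
$$

Let the only nonzero entry of $\Phi$ be $\Phi_{12}=f$. Then (37) vanishes for every $\kappa$, whereas (39) equals $c_1|(\partial f)^2|^2/24m^3$. The latter contributes to the on-shell amplitude $ff\to ff$ at fourth order in momenta. No field redefinition can therefore turn one action into the other.

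## 5. Conclusion and discussion

The expansion in $c_1/c_2$ of [5,6] can be summed exactly. In the coordinate $u=2my-\eta$, the wall is an ordinary wall of the $U(N)_c$ theory, and the $U(1)_2$ sector only adds $-c_2X\ln X$ to the density of the Kähler potential. The argument uses nothing about the flavors except the linear relation between their masses and charges. It therefore also gives moduli in the fundamental and other representations, with their full back-reaction on the wall and with a positive gauge kinetic term.

The four-derivative terms address the comparison with D-branes proposed in [6]. In the scalar sector and at order $g_4^0$, a single wall agrees with the DBI action through four derivatives, while coincident walls do not follow the symmetrized trace.

Several limitations remain. At finite $e$, the Lagrangian (20) still depends on the solution of the master equation. We have not included the massive modes of the localized gauge field. They generate current-current interactions of order $g_4^2$, already at two derivatives, and could alter the comparison with (39) at finite $g_4$. Fermions, a supersymmetric completion and quantum corrections are also outside our analysis.
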